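\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{example}[theorem]{Example}

\newcommand{\ask}{\mathsf{ask}}
\newcommand{\get}{\mathsf{get}}
\newcommand{\ans}{\mathsf{ans}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\offer}{\mathsf{offer}}
\newcommand{\done}{\mathsf{done}}
\newcommand{\dead}{\mathsf{dead}}
\newcommand{\In}{\mathtt{in}}
\newcommand{\Out}{\mathtt{out}}
\newcommand{\cur}{\mathtt{cur}}
\newcommand{\src}{\mathtt{src}}
\newcommand{\R}[1]{\textnormal{\textsc{#1}}}

\title{Observing Monitors for Distributed Deadlock Detection:\\
Preciseness and Optimal Overhead}
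\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Services that communicate by remote procedure calls (RPC) can deadlock. Rowicki, Francalanza and Scalas proved that black-box monitors detect such deadlocks without false or missed alarms, provided that each monitor is a proxy through which all messages of its service pass. Their monitors may send $\Omega(n)$ probes per call in a network of $n$ services. They left open the design of a correct algorithm for \emph{observing} monitors, which only receive delayed notifications of messages.

We give such an algorithm. It is deterministic, tolerates arbitrary delays and reordered probes, and raises an alarm at exactly the deadlocked services. It sends at most $2\lfloor\log_2 n\rfloor+2$ probes for each call, in every execution. This is optimal up to a constant factor among monitors that send probes only between callers and callees: even proxies with unbounded probes need $\frac14(\lfloor\log_2 n\rfloor-2)$ probes per call. We also treat services that await several responses at once, and show that timeouts make detection impossible when they are silent and linearly expensive when they are visible.
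\end{abstract}

\section{Introduction}

Many distributed applications are assembled from services that call one another and block until the result arrives. Generic servers in Erlang/OTP are a standard example. Such services are often written by different teams, and nobody may have access to the code of all of them.

\paragraph{Monitoring Deadlocks in RPC-Based Systems.}
When blocking calls form a cycle, the services on the cycle stop for ever, and so do their clients. Rowicki, Francalanza and Scalas~\cite{RFS} detect this at runtime by attaching a monitor to each service. The monitors know nothing of the services' code, and cooperate by exchanging \emph{probes}. The main theorem of~\cite{RFS} says that, for single-threaded RPC (SRPC) services, these monitors are \emph{precise}: they report a deadlock if and only if there is one.

That theorem has two limitations. First, the monitors are \emph{proxies} that relay every message of their services. A less intrusive monitor would merely be notified of messages after the fact, as in Erlang tracing. The authors of~\cite{RFS} report that both their algorithm and that of Mitchell and Merritt~\cite{MM} then give false alarms, and they pose this setting as future work. Second, the theorem does not bound the number of probes. There are executions in which $n-1$ calls cause about $n^2/4$ of them (Example~\ref{ex:quadratic}).

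\paragraph{The Challenge: Precise Verdicts from Late Observations and Few Probes.}
We look for distributed black-box monitors that are:
\begin{enumerate}
\item \emph{observing}: they cannot hold back or annotate a service message, and may lag arbitrarily far behind their services;
\item \emph{asynchronous}: probes may be delayed, and may overtake each other and service messages;
\item \emph{locally precise}: each monitor raises an alarm if and only if its own service deadlocks;
\item \emph{economical}: they send as few probes as possible.
\end{enumerate}

\paragraph{Contributions and Outline.}
Sections~\ref{sec:criteria}--\ref{sec:monitors} fix the correctness criteria and the model. Logarithms are to base~2.
\begin{enumerate}
\item In Section~\ref{sec:algorithm} we present an algorithm for observing monitors. In Section~\ref{sec:proof} we prove that it is locally precise and sends at most $2\lfloor\log n\rfloor+2$ probes for each call (Theorem~\ref{thm:main}). The bound does not depend on the length of the execution. The algorithm also runs in the proxy framework of~\cite{RFS}, so the result strengthens their theorem in their own model (Corollary~\ref{cor:proxy}).
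\item In Section~\ref{sec:lower} we prove that $\Omega(\log n)$ probes per call are necessary for all precise monitors whose probes travel between callers and callees (Theorem~\ref{thm:lower}). This holds even for proxies, and even on networks that cannot deadlock.
\item We treat the AND model, another question raised in~\cite{RFS}. The logarithmic bound persists if services do not starve their clients (Theorem~\ref{thm:main}), and $n$ probes per call suffice otherwise (Proposition~\ref{prop:and}).
\item In Section~\ref{sec:limits} we show that unordered notifications, silent timeouts and unannounced OR-waits each rule out precise detection. With visible timeouts, the lower bound rises to $\Omega(n)$ probes per call.
\end{enumerate}
The algorithm adapts the token-merging technique of Korach, Kutten and Moran~\cite{KKM}, and the lower bound adapts an argument of Burns~\cite{Burns}. Both were devised for leader election. Section~\ref{sec:related} discusses these and other antecedents, and Section~\ref{sec:conclusion} lists what remains open.

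\section{Correctness and Cost Criteria for Deadlock Monitors}\label{sec:criteria}

\paragraph{Transparency.}
Monitors should neither add behaviours to a network nor remove any. For observing monitors this will hold by construction (Section~\ref{sec:monitors}).

\paragraph{Preciseness.}
We use two criteria. The first is that of~\cite{RFS}, and it is all that our lower bound assumes.

\begin{criterion}[Preciseness]\label{crit:precise}
In every reachable configuration, if some monitor has raised an alarm then the network has a deadlock; and if the network has a deadlock then a configuration with an alarm is reachable.
\end{criterion}

Our algorithm also meets the following criterion, which identifies the affected services.

\begin{criterion}[Local preciseness]\label{crit:local}
For every service $u$:
\begin{description}
\item[Soundness:] whenever the monitor of $u$ has raised an alarm, $u$ is deadlocked.
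\item[Completeness:] in a fair execution in which $u$ deadlocks, its monitor eventually raises an alarm.
\end{description}
\end{criterion}

\paragraph{Overhead.}
We compare the number of probes with the number of calls. Forwarding every notification to a central collector costs $O(1)$ probes per call, but creates the bottleneck that distributed monitoring is meant to avoid. We exclude it by the following condition, which is characteristic of edge chasing and is met by the algorithm of~\cite{RFS}.

\begin{criterion}[Edge-locality]\label{crit:edge}
The monitor of $u$ sends a probe to the monitor of $v$ only after one of these services has called the other.
\end{criterion}

\section{A Formal Model of RPC Networks and Their Deadlocks}\label{sec:model}

\subsection{Calls and Executions}

Black-box monitors see only messages, so we describe networks by their message events. There are $n$ services, whose names are totally ordered.

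\begin{definition}[Calls and events]
The $i$-th \emph{call} from a service $u$ (the \emph{caller}) to a service $v$ (the \emph{callee}) is $c=(u,v,i)$; we allow $u=v$. It has four events:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\ask(c)$ & $u$ sends the query; & $\get(c)$ & the query reaches the mailbox of $v$;\\
$\ans(c)$ & $v$ sends the response; & $\ret(c)$ & the response reaches the mailbox of $u$.
\end{tabular}
\end{center}
The call is \emph{unanswered} from $\ask(c)$ until $\ans(c)$, and \emph{outstanding} from $\ask(c)$ until $\ret(c)$. The \emph{trace} of a service is the sequence of events that take place at it.
\end{definition}

\begin{definition}[Networks]\label{def:net}
An \emph{AND network} is a transition system in which a message that has been sent can always be delivered, and whose executions satisfy:
\begin{description}
\item[(A1)] the events of each call $c$ that have occurred form a prefix of $\ask(c)\,\get(c)\,\ans(c)\,\ret(c)$;
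\item[(A2)] a service sends no response while one of its own calls is outstanding;
\item[(A3)] a service has at most one outstanding call to each callee.
\end{description}
It is an \emph{SRPC network} if each service has at most one outstanding call altogether.
\end{definition}

By (A1) and (A3), both ends of a call can compute its index by counting. Internal steps and casts (queries that expect no response) are unrestricted, and we ignore them.

\subsection{Deadlocks}

\begin{definition}[Deadlock]\label{def:deadlock}
A non-empty set $D$ of services is \emph{deadlocked} if each member has an unanswered call to a member of $D$. A service is deadlocked if it lies in such a set. A call is \emph{stuck} if it is unanswered and its callee is deadlocked.
\end{definition}

The caller of a stuck call is deadlocked, since it can be added to the set containing the callee.

The initial SRPC networks of~\cite{RFS} are instances of Definition~\ref{def:net}. Read the transmission of a query as $\ask$ followed at once by $\get$, and that of a response as $\ans$ followed at once by $\ret$. An SRPC process emits nothing between issuing a query and consuming its response, and its output queue is FIFO. Hence the service sends nothing while a call is outstanding. A service is \emph{locked on} $v$ in the sense of~\cite{RFS} exactly when it has an unanswered call to $v$, so the two notions of deadlock agree.

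\begin{lemma}[Persistence]\label{lem:persist}
A deadlocked service never responds again. In particular, a deadlocked set stays deadlocked and a stuck call stays stuck.
\end{lemma}
\begin{proof}
Let $D$ be deadlocked, and consider the first later response by a member. That member's own call into $D$ is still unanswered, which contradicts (A2).
\end{proof}

The next lemma lets us combine observations made at different times. Write $c\lhd d$ if the callee of $c$ is the caller of $d$, and some prefix of that service's trace contains $\get(c)$ and $\ask(d)$ but not $\ans(c)$.

\begin{lemma}[Observed cycles are deadlocks]\label{lem:cycle}
If $c_1\lhd c_2\lhd\dots\lhd c_k\lhd c_1$ with $k\ge1$, then all these calls are stuck.
\end{lemma}
\begin{proof}
Suppose that $c\lhd d$ and that $\ans(c)$ has occurred. It follows $\ask(d)$, hence follows $\ret(d)$ by (A2), hence follows $\ans(d)$. So no call of the cycle can have been answered first, and all are unanswered. Their callers therefore form a deadlocked set.
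\end{proof}

\section{A Model of Distributed Black-Box Observing Monitors}\label{sec:monitors}

\begin{definition}[Observed network]
Each service has a \emph{monitor}: an automaton that does not depend on the code of any service. Each event at the service appends a notification to a FIFO queue belonging to the monitor. In one step, a monitor reads its next notification, receives a probe, or acts internally. In any step it may send finitely many probes and may raise an irrevocable \emph{alarm}. Probes are neither lost nor duplicated, and are received in any order. The \emph{view} of a monitor is the prefix of its service's trace that it has read.
\end{definition}

Monitors have no effect on which network transitions are enabled. Erasing their steps thus maps the executions of the observed network onto those of the original one, which is transparency.

\begin{definition}[Fairness]
For monitors given by guarded rules, a finite or infinite execution is \emph{fair} if every query, response and probe that is sent is delivered, and no instance of a monitor rule remains enabled for ever without being applied.
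\end{definition}

Fairness does not oblige services to make progress. For the AND model only, we will use a further notion. A call is \emph{permanent} in an execution if it is asked and never answered. The execution is \emph{responsive} if the callee of every permanent call is itself the caller of a permanent call. In other words, a service that obtains all its responses eventually answers all its clients.

\section{A Deadlock Detection Algorithm with Logarithmic Overhead}\label{sec:algorithm}

We first show where the cost of the existing algorithm comes from.

\begin{example}[Quadratically many probes]\label{ex:quadratic}
In~\cite{RFS}, when a locked service receives a query, its monitor sends a probe to the caller. Monitors of locked services pass such a probe on to all their clients. Take services $a_1,\dots,a_n$ with $n$ even, and let $a_1$ call $a_2$. For $j=1,\dots,n/2-1$, let $a_{2j+1}$ call $a_{2j+2}$, and then let $a_{2j}$ call $a_{2j+1}$. The latter call sends a probe through $2j$ hops, back to $a_1$. So $n-1$ calls cost $n(n-2)/4$ probes.
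\end{example}

Our monitors attach a \emph{label} $(\ell,x,b)$ to a call. It consists of a \emph{level} $\ell\ge0$, a service \emph{name} $x$, and a \emph{flag} $b\in\{0,1\}$. Its \emph{rank} is $2\ell+b$. Labels travel from callers to callees. Informally, $(\ell,x,0)$ records that a token of level $\ell$ created by $x$ has passed along the call. The flag records that a second token of that level has followed it. Two tokens that cannot advance are exchanged for one of the next level.

\begin{definition}[Monitoring algorithm]\label{def:algorithm}
A call $c$ has three kinds of probes. The probe $\offer(c,\lambda)$ carries a label $\lambda$ to the callee's monitor, and $\done(c)$ and $\dead(c)$ go to the caller's monitor.

The monitor of $v$ remembers the probes it has sent and received. \emph{The offer for $c$} is the label of highest rank received for $c$, if there is one. The monitor also maintains:
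\begin{itemize}
\item $\Out$, the calls $d$ such that its view contains $\ask(d)$ but not $\ret(d)$;
\item $\In$, the calls $c$ such that its view contains $\get(c)$ but not $\ans(c)$;
\item $\cur$, its \emph{current} call, which is a member of $\Out$ or (as initially) $\bot$;
\item when $\cur\ne\bot$, a label for $\cur$ and a \emph{source} $\src$, which is a call or $\bot$.
\end{itemize}
It can always receive a probe, and it applies the following rules in any order.
\begin{description}
\item[\R{Read}] Read the next notification, unless it is $\ret(\cur)$, an offer has been sent for $\cur$, and $\done(\cur)$ has not been received. On reading $\ret(\cur)$, set $\cur:=\bot$.
\item[\R{Open}] If $\cur=\bot$ and $\Out\neq\emptyset$, make the oldest call of $\Out$ current, with label $(0,v,0)$ and $\src:=\bot$.
\item[\R{Emit}] If $\cur$ has label $\lambda$, send $\offer(\cur,\lambda)$.
\item[\R{Release}] If there is an offer for $c$ and the view contains $\ans(c)$, send $\done(c)$.
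\item[\R{Report}] If there is an offer for $c\in\In$ and the alarm is raised, send $\dead(c)$.
\item[\R{Inherit}] If some $\dead(c)$ has been received, raise the alarm.
\end{description}
The remaining rules apply when $\cur$ has label $(\ell,x,b)$ and some $c\in\In$ has offer $(\ell',y,b')$.
\begin{description}
\item[\R{Adopt}] If $\ell'>\ell$, change the label to $(\ell',y,b')$ and set $\src:=c$.
\item[\R{Flag}] If $\ell'=\ell$, $b=0$, and either $y>x$ or $(y,b')=(x,1)$, change the label to $(\ell,x,1)$.
\item[\R{Merge}] If $\ell'=\ell$, $y<x$ and $b'=1$, change the label to $(\ell+1,v,0)$ and set $\src:=\bot$.
\item[\R{Detect}] If $\ell'=\ell$, $y=x$ and $c\ne\src$, raise the alarm.
\end{description}
A rule is disabled if it would only repeat a probe already sent or raise an alarm already raised.
\end{definition}

The monitors need not know $n$. The pause in \R{Read} delays only the monitor, never the service. Without it, a lagging monitor could receive one token along two routes that never existed together, and take this for a cycle.

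\begin{example}[A cycle of three services]
Let $1$ call $2$, let $2$ call $3$, and let $3$ call $1$. Monitor $i$ starts with label $(0,i,0)$. Monitor $1$ is offered $(0,3,0)$ and flags its label. Monitor $2$ is then offered $(0,1,1)$ and merges, obtaining $(1,2,0)$. Monitors $3$ and $1$ adopt this label in turn. When it comes back, monitor $2$ applies \R{Detect}, and $\dead$ probes carry the verdict to $1$ and $3$.
\end{example}

\section{Proving Preciseness and the Overhead Bound}\label{sec:proof}

Throughout this section we fix an execution of an AND network observed by these monitors. We establish the structure of the current calls (Section~\ref{sec:structure}) and use it to bound ranks (Section~\ref{sec:count}). We then prove soundness and completeness (Sections~\ref{sec:sound} and~\ref{sec:complete}), and collect the results in Section~\ref{sec:result}.

\subsection{Invariants of Current Calls}\label{sec:structure}

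The following facts are immediate from the rules. A call is current during at most one interval of time. Every change of its label increases the rank. It therefore enters each level at most once, and keeps the same name and source while at that level. It enters a level either by \emph{minting} it (\R{Open} or \R{Merge}), in which case the name is that of its caller, or by \emph{adopting} it from a call that entered it earlier.

\begin{definition}[Feeding]
At a given moment, $c$ \emph{feeds} $d$ if some monitor has $\cur=d$, has $c\in\In$, and holds an offer for $c$.
\end{definition}

\begin{lemma}[Feeding is stable]\label{lem:feed}
Suppose that $c$ feeds $d$. Then:
\begin{enumerate}
\item $c\lhd d$, and $c$ feeds no other call at that moment;
\item $c$ is current at its caller's monitor;
\item $c$ continues to feed $d$ for as long as $d$ is current.
\end{enumerate}
\end{lemma}
\begin{proof}
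Let $v$ be the callee of $c$. (1) The view of $v$'s monitor witnesses $c\lhd d$, and that monitor has only one current call.

(2) An offer for $c$ was sent while $c$ was current. By \R{Read}, it then stays current until $\done(c)$ is received. This probe has not been sent, because $\ans(c)$ is not in the view of $v$'s monitor.

(3) The call $c$ leaves $\In$ only when $\ans(c)$ is read. That event follows $\ask(d)$ in the trace of $v$, so it follows $\ret(d)$ by (A2). Once $\ret(d)$ has been read, $d$ is no longer current.
\end{proof}

\begin{lemma}[Origin of labels]\label{lem:origin}
Suppose that $d$ is current and has held a label with level $\ell$ and name $x$. Then there are current calls $e_0,\dots,e_r=d$, with $r\ge0$, such that $e_0$ has caller $x$ and minted level $\ell$, and for each $j<r$ the call $e_j$ feeds $e_{j+1}$, which adopted level $\ell$ from it.
\end{lemma}
\begin{proof}
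By induction on the time at which $d$ entered level $\ell$. If $d$ minted it, take $r=0$. Otherwise $d$ adopted it from a call $c$ that fed $d$ at the time, and that had entered level $\ell$ earlier with name $x$. By Lemma~\ref{lem:feed}, $c$ still feeds $d$ and is current. Apply the induction hypothesis to $c$ and append $d$.
\end{proof}

\subsection{A Counting Invariant for Logarithmic Overhead}\label{sec:count}

\begin{lemma}[Ranks are logarithmic]\label{lem:rank}
Every label has rank at most $2\lfloor\log n\rfloor$.
\end{lemma}
\begin{proof}
Fix a moment, and let $U$ be the set of current calls, so that $|U|\le n$. For $e\in U$ and $\ell\ge0$, put
\[
t_\ell(e)=\begin{cases}
0&\text{if $e$ has never been at level $\ell$,}\\
2&\text{if $e$ has held a flagged label of level $\ell$,}\\
1&\text{otherwise.}
\end{cases}
\]
Let $m_\ell(e)$ be $1$ if $e$ has minted level $\ell$, and $0$ otherwise. By Lemma~\ref{lem:feed}, every call whose offer has been used to change the label of $e$ still feeds $e$, and every feeder of $e$ lies in $U$. We claim that
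\begin{equation}\label{eq:flow}
t_\ell(e)+2m_{\ell+1}(e)\;\le\; m_\ell(e)+\sum_{c\text{ feeds }e}t_\ell(c).
\end{equation}
If $e$ has never been at level $\ell$, the left side is zero. Otherwise let $x$ be its name at that level. Split the sum as $T_<+T_=+T_>$, according to how the level-$\ell$ name of $c$ compares with $x$.

If $m_{\ell+1}(e)=1$, then \R{Merge} used a flagged offer with a name below $x$. Hence $2m_{\ell+1}(e)\le T_<$, and it remains to show that $t_\ell(e)\le m_\ell(e)+T_=+T_>$. Since $e$ minted or adopted level $\ell$, we have $m_\ell(e)+T_=\ge1$, which settles the case $t_\ell(e)=1$. If $t_\ell(e)=2$, the flag came from \R{Adopt} or \R{Flag}. The offer used either was flagged and had name $x$, so that $T_=\ge2$, or had a name above $x$, so that $T_>\ge1$. In both cases $m_\ell(e)+T_=+T_>\ge2$. This proves~\eqref{eq:flow}.

Sum~\eqref{eq:flow} over $e\in U$, and write $M_\ell=\sum_{e\in U}m_\ell(e)$. Each call feeds at most one call, so the double sum on the right is at most $\sum_{c\in U}t_\ell(c)$. Cancelling gives $2M_{\ell+1}\le M_\ell$. As $M_0=|U|$, we obtain
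\[
M_\ell\le n/2^\ell .
\]

If a current call has label $(\ell,x,0)$, then $M_\ell\ge1$ by Lemma~\ref{lem:origin}, so $\ell\le\lfloor\log n\rfloor$. If a current call has label $(\ell,x,1)$, consider the first call of $U$ to have held a flagged label of level $\ell$. It cannot have taken the flag from a flagged offer, so it applied \R{Flag} to an offer with a larger name. Thus two different names have been held at level $\ell$ by calls of $U$. Lemma~\ref{lem:origin} gives $M_\ell\ge2$, so $\ell+1\le\lfloor\log n\rfloor$. In both cases the rank is at most $2\lfloor\log n\rfloor$.
\end{proof}

A waiting client's offer may be reused for any number of successive calls by its callee, so tokens are copied over time. The proof succeeds because it counts only current calls, among which Lemma~\ref{lem:feed} rules out copying.

\subsection{An Invariant for Sound Deadlock Detection}\label{sec:sound}

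\begin{lemma}[Alarms are justified]\label{lem:sound}
At every moment:
\begin{enumerate}
\item if a monitor has raised its alarm, its view contains $\ask(d)$ for some stuck call $d$;
\item if $\dead(c)$ has been sent, then $c$ is stuck.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the execution. Stuck calls stay stuck, so only three rules need checking.

\R{Detect}. Let $d=\cur$. Both $d$ and its feeder $c$ are current, and both have held level $\ell$ with name $x$. Lemma~\ref{lem:origin} gives a feeding walk $P$ ending at $d$ and another ending at $c$. Append $d$ to the latter, and call the result $P'$. Both $P$ and $P'$ start at the unique current call of $x$. They are different: either $P$ consists of $d$ alone, or its penultimate call is $\src\ne c$. Each call feeds at most one call, so one walk is a proper prefix of the other. Since both end at $d$, this call lies on a feeding cycle. It is stuck by Lemmas~\ref{lem:feed}(1) and~\ref{lem:cycle}.

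\R{Report}. By (1), the view of the reporting monitor contains $\ask(d)$ for a stuck call $d$. Hence its service, the callee of $c$, is deadlocked. The view does not contain $\ans(c)$. Nor can that event lie beyond the view, by (A2), since $d$ is still outstanding. So $c$ is stuck.

\R{Inherit}. The call $c$ is stuck by (2). The monitor has sent an offer for $c$, so it has read $\ask(c)$.
\end{proof}

\subsection{Progress Properties for Complete Deadlock Detection}\label{sec:complete}

Monitors wait for one another in \R{Read}, so we first check that they cannot themselves deadlock.

\begin{lemma}[Monitors catch up]\label{lem:read}
In a fair execution, every notification is eventually read.
\end{lemma}
\begin{proof}
Otherwise, take the earliest event of the network whose notification is never read. This notification eventually stays at the head of its queue. By fairness it must be $\ret(c)$ for a call $c$ for which an offer is sent. That offer is delivered. The event $\ans(c)$ is earlier than $\ret(c)$, so the callee's monitor reads it, and then sends $\done(c)$ by \R{Release}. Once this probe arrives, \R{Read} stays enabled, contradicting fairness.
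\end{proof}

\begin{lemma}[Permanent calls lead to alarms]\label{lem:complete}
Consider a fair execution. Let $B$ be a set of services such that each $u\in B$ makes a permanent call, and the oldest such call $c_u$ has its callee $f(u)$ in $B$. Then the monitor of every member of $B$ raises its alarm.
\end{lemma}
\begin{proof}
The finitely many calls of $u$ older than $c_u$ all return. By Lemma~\ref{lem:read}, the monitor of $u$ reads these returns and also reads $\ask(c_u)$. Rule \R{Open} never selects a call younger than $c_u$. So $c_u$ eventually becomes current for ever. Likewise, it eventually belongs to $\In$ at $f(u)$ for ever.

By Lemma~\ref{lem:rank}, the label of $c_u$ reaches a final value. This value is emitted and delivered. Having the highest rank, it remains the offer for $c_u$. When this has happened for all $u\in B$, none of \R{Adopt}, \R{Flag} and \R{Merge} is enabled at $f(u)$ for the offer of $c_u$. Indeed, such a rule would stay enabled, and so would change a final label.

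Let $Z$ be the sequence of calls $c_u$ along any cycle of $f\colon B\to B$. Since \R{Adopt} is disabled, levels do not decrease along $Z$, so they all equal some $\ell$.

Suppose that the names along $Z$ are not all equal. Then the name strictly decreases from some call to the next. The latter call is flagged, because \R{Flag} is disabled. For the same reason, the subsequent calls are flagged for as long as the names do not increase. Since $Z$ is a cycle, the name eventually increases strictly. At the first such place, a flagged offer has a smaller name than the call that it feeds. So \R{Merge} is enabled, a contradiction.

Thus all calls of $Z$ have the same level and name. Take the call of $Z$ that entered level $\ell$ first. Its source is not its predecessor on $Z$, since a source enters the level earlier. By \R{Detect} and fairness, its monitor raises the alarm.

Finally, if the monitor of $f(u)$ raises its alarm, it sends $\dead(c_u)$, and the monitor of $u$ raises its alarm too. Iterating $f$ from any member of $B$ visits every service on some cycle, and the lemma follows.
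\end{proof}

\subsection{Preciseness and Overhead Result}\label{sec:result}

\begin{theorem}[Local preciseness with logarithmic overhead]\label{thm:main}
Let an SRPC network of $n$ services be observed by the monitors of Definition~\ref{def:algorithm}.
\begin{description}
\item[Soundness:] Whenever a monitor has raised its alarm, its service is deadlocked.
\item[Completeness:] In a fair execution, the monitor of every deadlocked service eventually raises its alarm.
\item[Overhead:] Every probe belongs to one call and travels between the monitors of its caller and callee. In every execution, at most $2\lfloor\log n\rfloor+2$ probes belong to any one call.
\end{description}
For AND networks, soundness and the overhead bound hold unchanged, and completeness holds in all fair responsive executions.
\end{theorem}
\begin{proof}
Soundness follows from Lemma~\ref{lem:sound}(1), since the caller of a stuck call is deadlocked.

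For completeness in an SRPC network, let $D$ be a deadlocked set. By Lemma~\ref{lem:persist}, each member has a permanent call into $D$. It has no other permanent call, since it cannot have two outstanding calls. Apply Lemma~\ref{lem:complete} with $B=D$. In a responsive execution of an AND network, apply it to the set of all callers of permanent calls, which contains every deadlocked service.

The labels of a call have distinct ranks, so by Lemma~\ref{lem:rank} at most $2\lfloor\log n\rfloor+1$ offers are sent for it. The probe $\done(c)$ is sent only if $c$ is answered, and $\dead(c)$ only if it never is. This adds at most one probe.
\end{proof}

The theorem covers delayed probe emission, an optimisation that~\cite{RFS} tests, but does not prove, for its own algorithm. Rule \R{Emit} may be postponed for any finite time, and a call whose return is read before its first offer is sent costs no probes at all.

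\begin{corollary}[Proxy monitors]\label{cor:proxy}
On SRPC networks the algorithm satisfies Criteria~\ref{crit:precise}--\ref{crit:edge}, with the overhead of Theorem~\ref{thm:main}, whether it is run by observing monitors or by the proxy monitors of~\cite{RFS}.
\end{corollary}
\begin{proof}
For observing monitors, only the reachability clause of Criterion~\ref{crit:precise} remains. By Lemma~\ref{lem:rank}, finitely many calls allow only finitely many rule applications. So any finite execution extends to a finite fair one, using only deliveries and monitor steps. Apply Theorem~\ref{thm:main} to this extension.

A proxy invokes its monitor function whenever it forwards a service message or receives a probe. Take the four events of a call to be the invocations for its query and its response. They satisfy Definition~\ref{def:net}: earlier outputs leave the proxy's FIFO queue before the query does, and the service stays blocked until the response is forwarded to it. A service is again locked exactly when it has an unanswered call. Let the function store its input and apply our rules until none is enabled. Every resulting execution is an execution of the observing monitors.
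\end{proof}

Responsiveness can be dropped at a higher cost, by combining Lemma~\ref{lem:cycle} with forward probing in the style of~\cite{CMH}.

\begin{proposition}[AND networks without responsiveness]\label{prop:and}
There are edge-local observing monitors that satisfy Criterion~\ref{crit:precise} on all AND networks and send at most $n$ probes for each call.
\end{proposition}
\begin{proof}
The monitor of $v$ reads its notifications without pausing. For each $d\in\Out$ it sends the probe $(d,x)$ to the callee, once, if $x=v$ or if it has received $(c,x)$ for some $c\in\In$. It raises the alarm if it has received $(c,v)$ for some $c\in\In$. Each call carries at most $n$ probes.

Tracing an alarm at $v$ backwards gives $c_1\lhd\dots\lhd c_k$, where $v$ is the caller of $c_1$ and has $c_k\in\In$. Its view contains $\ask(c_1)$, so $c_k\lhd c_1$, and Lemma~\ref{lem:cycle} gives a deadlock. Conversely, a deadlocked set contains a cycle of stuck calls. In a fair continuation, each of them eventually stays in $\Out$ at its caller and in $\In$ at its callee. The name of any service on the cycle then travels round it and causes an alarm.
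\end{proof}

\section{Lower Bounds for Black-Box Deadlock Detection}

\subsection{Logarithmic Overhead Is Necessary}\label{sec:lower}

Fix any edge-local monitors satisfying Criterion~\ref{crit:precise} on SRPC networks. They may know all service names, and may use unbounded memory and unbounded probes. We take the outcome of each step to be determined by the monitor's state and input. We call internal steps \emph{ticks}; they model timers.

A configuration is \emph{settled} if no message, notification or probe is pending, and no monitor would send a probe through ticks alone. By edge-locality, the initial configuration is settled. To \emph{settle} a configuration, repeat the following. If anything is pending, deliver the oldest item, breaking ties by a fixed rule. Otherwise, take the least monitor that would send a probe through ticks, and tick it until it does. This procedure either reaches a settled configuration or sends infinitely many probes.

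For sequences $B$ and $C$ of services, the \emph{join} $(B,C)$ lets the last member of $B$ call the first member of $C$, and then settles. Let $p(B,C)$ be the number of probes that it sends.

\begin{lemma}[Opposite joins are not both cheap]\label{lem:join}
Let $B$ and $C$ be disjoint sequences of $s$ distinct services each. Consider a reachable settled configuration whose unanswered calls are exactly those from each member of $B$ or $C$ to its successor in the same sequence. Suppose that all calls so far were between neighbours in the cyclic order $BC$. Then, starting from this configuration,
\[
p(B,C)+p(C,B)\ge s-1 .
\]
\end{lemma}
\begin{proof}
The monitors do not depend on the services' code. We may therefore suppose that both joining calls are enabled, and that all services outside $B$ and $C$ remain idle. We may also suppose that both joins terminate. Let $S$ and $S'$ be the sets of monitors that take a step in the two joins, respectively.

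Suppose that $S\cap S'=\emptyset$. Perform the first join, and then replay the steps of the second. This is possible because the first join leaves the monitors of $S'$ and their services unchanged. Now $B$ and $C$ form a deadlocked cycle, nothing is pending, and no further event can occur. Every monitor is in a state that it also has after one of the two joins alone. Those two configurations are settled and have no deadlock. So the monitor has raised no alarm, and ticks can make it neither send a probe nor raise one. No alarm is reachable, contradicting Criterion~\ref{crit:precise}.

Hence some monitor $w$ lies in $S\cap S'$. A join starts from a settled configuration, so a monitor's first step in it is caused by the new call or by a probe. Thus a chain of at most $p(B,C)$ probes leads to $w$ from an end of the first joining call. A chain of at most $p(C,B)$ probes leads to $w$ from an end of the second. By edge-locality, each probe moves one position in the cyclic order. The two pairs of ends are at distance $s-1$, which gives the inequality.
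\end{proof}

\begin{theorem}[Overhead lower bound]\label{thm:lower}
Let $n=2^h$. For any edge-local monitors satisfying Criterion~\ref{crit:precise}, some deadlock-free SRPC network of $n$ services has an execution with at most $n-1$ calls and at least $\frac n4(h-2)$ probes. This holds for observing monitors and for proxies.
\end{theorem}
\begin{proof}
For an ordering $A=(a_1,\dots,a_n)$ of the services, take the network in which each $a_i$ with $i<n$ begins by calling $a_{i+1}$, and there are no other calls. It cannot deadlock. Schedule it recursively as follows. To \emph{build} a block consisting of two halves $B$ and $C$, build $B$, build $C$, and perform the join $(B,C)$. A block of length one needs no steps.

If a join fails to terminate for some $A$, we are done. Otherwise, note that only the monitors of a block act while it is built. Indeed, the other monitors are settled, and no call yet connects them to the block. So $p(B,C)$ depends only on the sequences $B$ and $C$, and is the same as if all other services had stayed idle. Building $B$ and $C$ in either order gives the same configuration. Hence Lemma~\ref{lem:join} applies.

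Choose $A$ uniformly at random. For each block of length $2s$, the arrangements $BC$ and $CB$ are equally likely. The expected cost of its join is therefore at least $(s-1)/2$. The expected total is at least
\[
\sum_{j=0}^{h-1}\frac{n}{2^{j+1}}\cdot\frac{2^j-1}{2}
=\frac n4\sum_{j=0}^{h-1}\bigl(1-2^{-j}\bigr)\ge\frac n4(h-2),
\]
and some ordering costs at least this much.

For proxies, settling consists of processing the monitor queues in a fixed order until they are empty. The proofs above use only that a step affects no one but the acting monitor, its service and the recipients of its messages, and that a settled monitor sends nothing until it receives an input. Both facts hold for proxies.
\end{proof}

For general $n$, leaving the surplus services idle gives $\frac14(\lfloor\log n\rfloor-2)$ probes per call. The distribution of $A$ does not depend on the monitors. By fixing coins and averaging, the bound therefore also holds in expectation for randomised monitors that are precise for every outcome of their coins.

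Theorems~\ref{thm:main} and~\ref{thm:lower} together show that \emph{the optimal worst-case overhead of edge-local deadlock detection in SRPC networks is $\Theta(\log n)$ probes per call}, for observing monitors and proxies alike.

\subsection{Unordered Notifications, Timeouts and OR-Waits}\label{sec:limits}

Theorem~\ref{thm:main} relies on ordered notifications and on (A2). Neither assumption can simply be removed.

\begin{proposition}[Impossibility]
Any monitors satisfying Criterion~\ref{crit:precise} on SRPC networks, edge-local or not, can be made to raise an alarm in an execution in which every call is answered, if any one of the following is allowed:
\begin{enumerate}
\item notifications, carrying no information about their order, overtake one another;
\item a service times out on a call without its monitor being notified;
\item a service sends several queries and resumes on the first response, without announcing this to its monitor.
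\end{enumerate}
\end{proposition}
\begin{proof}
Take services $u,v,w$, a call $c$ from $u$ to $v$, and a call $d$ from $v$ to $u$. After $\ask(c)\,\get(c)\,\ask(d)\,\get(d)$, an SRPC network with $w$ idle is deadlocked. So some sequence of monitor steps raises an alarm from these four notifications alone.

For (1), run $\ask(c)\,\get(c)\,\ans(c)\,\ret(c)\,\ask(d)\,\get(d)$ and hold back the notifications of $\ans(c)$ and $\ret(c)$. For (2), run the original four events with a service $u$ that is about to time out. For (3), run them with a service $u$ that is about to query $w$ as an alternative to $v$. In each case the same monitor steps raise the alarm. The execution can then continue until all calls are answered.
\end{proof}

Suppose instead that a timeout is visible: a caller may \emph{withdraw} a call, and the monitors at both ends are notified. A cycle need no longer last, so we ask very little. Call monitors \emph{cycle-detecting} if they raise no alarm until unanswered, unwithdrawn calls have formed a cycle, and if, whenever such a cycle exists, an alarm is reachable without further withdrawals.

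\begin{proposition}[Visible timeouts force linear overhead]
Let $n$ be even and $m\ge1$. Any edge-local cycle-detecting monitors have an execution on $n$ services with at most $n-2+m$ calls and at least $m(n-2)/4$ probes.
\end{proposition}
\begin{proof}
Form two chains $B$ and $C$ of $s=n/2$ services with $n-2$ calls, and settle. Either join alone creates no cycle, whereas both together do. So the proof of Lemma~\ref{lem:join} applies, and one of the joins costs at least $(s-1)/2=(n-2)/4$ probes. Perform it, withdraw its call, and settle. The same two chains remain, no cycle has ever existed, and all calls were between cyclic neighbours. We can therefore do this $m$ times. If settling ever fails to terminate, infinitely many probes are sent.
\end{proof}

\section{Related Work}\label{sec:related}

\subsection{Edge Chasing and Black-Box Monitoring}

The problem, the SRPC discipline and Criterion~\ref{crit:precise} come from Rowicki, Francalanza and Scalas~\cite{RFS}. Their algorithm descends from the edge-chasing algorithms of Chandy, Misra and Haas~\cite{CMH} and of Mitchell and Merritt~\cite{MM}; the latter already propagates increasing labels. Theorem~\ref{thm:main} assumes less of the monitors than~\cite{RFS} does, gives a verdict for each service, and lowers the worst-case overhead from at least linear to logarithmic. On the other hand, their results are mechanised and implemented, and ours are neither. We also recall a tracing-based prototype from the same group, DDTrace, whose monitors exchange messages to align their views. We know of no published analysis of it.

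That a deadlock can be recognised from local states recorded at different times is classical. Marzullo and Sabel~\cite{MS} develop this for all locally stable properties, and Lemma~\ref{lem:cycle} is an instance of the same principle. Bracha and Toueg~\cite{BT} handle more general request models than ours. The issue addressed here is to run detection continuously, from late observations alone, at a logarithmic cost for each call.

The closest quantitative antecedent known to us is the work of Awerbuch and Micali~\cite{AM}. They reduce dynamic deadlock resolution to the static problem using $O(m+N\log N)$ messages, for $N$ actions and $m$ precedence constraints. That protocol is run by the processors executing the actions, and its bound is an aggregate in terms of the number of actions. Ours is run by passive observers, and its bound holds for every single call in terms of the number of services.

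\subsection{Leader Election}

Detecting a cycle of blocked services is closely related to electing a leader in a ring, for which Peterson~\cite{Peterson} and Dolev, Klawe and Rodeh~\cite{DKR} gave unidirectional algorithms with $O(n\log n)$ messages. Tokens that carry levels, chase one another and merge in pairs are due to Korach, Kutten and Moran~\cite{KKM}. Our rules \R{Adopt}, \R{Flag} and \R{Merge} are a version of their idea. An election runs once, on a fixed graph. Here the graph changes for ever, and its nodes disagree about its present shape. Lemmas~\ref{lem:feed} and~\ref{lem:rank} show that one acknowledgement per call preserves the token count in this setting, with no restart.

Theorem~\ref{thm:lower} follows the doubling argument of Burns~\cite{Burns} for asynchronous rings. In our version the undelivered links are calls that have not yet been made. This is why the bound applies to deadlock-free networks, and to monitors that know every name.

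\section{Conclusion and Future Work}\label{sec:conclusion}

Observing monitors can identify exactly the deadlocked services of an SRPC network using $2\lfloor\log n\rfloor+2$ probes for each call. No edge-local monitors, including proxies, improve on this by more than a constant factor.

Several questions remain. The leading constants of our bounds differ by a factor of eight. The lower bound does not cover decentralised monitors that open shortcuts to names learnt from probes. We do not know whether logarithmic overhead is possible for AND networks without responsiveness, or for OR-waits that are announced to the monitor. We have not analysed latency, and a label may need to travel round a cycle once for each level. Finally, it would be useful to mechanise the proofs and to measure the algorithm on real systems.

\begin{thebibliography}{99}
\bibitem{AM} B. Awerbuch and S. Micali. Dynamic deadlock resolution protocols. In \emph{Proc.\ FOCS}, 1986.
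\bibitem{BT} G. Bracha and S. Toueg. Distributed deadlock detection. \emph{Distributed Computing} 2:127--138, 1987.
\bibitem{Burns} J. E. Burns. \emph{A formal model for message passing systems}. Technical Report 91, Indiana University, 1980.
\bibitem{CMH} K. M. Chandy, J. Misra and L. M. Haas. Distributed deadlock detection. \emph{ACM Trans.\ Comput.\ Syst.} 1(2):144--156, 1983.
\bibitem{DKR} D. Dolev, M. Klawe and M. Rodeh. An $O(n\log n)$ unidirectional distributed algorithm for extrema finding in a circle. \emph{J.\ Algorithms} 3(3):245--260, 1982.
\bibitem{KKM} E. Korach, S. Kutten and S. Moran. A modular technique for the design of efficient distributed leader finding algorithms. \emph{ACM Trans.\ Program.\ Lang.\ Syst.} 12(1):84--101, 1990.
\bibitem{MS} K. Marzullo and L. Sabel. \emph{Using consistent subcuts for detecting stable properties}. Technical Report 92-1277, Cornell University, 1992.
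\bibitem{MM} D. P. Mitchell and M. J. Merritt. A distributed algorithm for deadlock detection and resolution. In \emph{Proc.\ PODC}, 1984.
\bibitem{Peterson} G. L. Peterson. An $O(n\log n)$ unidirectional algorithm for the circular extrema problem. \emph{ACM Trans.\ Program.\ Lang.\ Syst.} 4(4):758--762, 1982.
\bibitem{RFS} R. J. Rowicki, A. Francalanza and A. Scalas. Correct black-box monitors for distributed deadlock detection: formalisation and implementation. \emph{Proc.\ ACM Program.\ Lang.} 9(OOPSLA2), Article 291, 2025. Technical report: arXiv:2508.14851.
\end{thebibliography}

\end{document}
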